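# Large-$x$ Behavior of the Gluon Distribution in the Polarized Virtual Photon to All Orders

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study the spin-dependent parton distributions of the virtual photon near $x=1$ to all orders in $\alpha_s$. For the gluon distribution, known so far to next-to-leading order (NLO), we sum in closed form the two highest logarithms at every order in $\alpha_s$ and at every power of $1-x$, including the dependence on the target mass. The result is a convolution of two Bernoulli functions. It follows from mass factorization, the two-loop anomalous dimensions and the standard momentum-region structure of dimensionally regularized amplitudes, which we take as an input. The photon-gluon and pure-singlet splitting functions are obtained to the same accuracy. Both involve two soft quarks and lie one power of $1-x$ beyond the existing resummations of splitting functions. We reproduce known three- and four-loop terms and predict the higher ones. We also find that the $\overline{\rm MS}$ gluon distribution violates $|\Delta G^\gamma|\le G^\gamma$ near $x=1$, and that resummation does not remove the violation.

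## 1 Introduction

A photon of mass squared $-P^2$, probed in $e^+e^-$ collisions at a scale $Q^2$ with

$$\Lambda^2\ll P^2\ll Q^2, \tag{1.1}$$

is a target whose parton distributions are calculable in perturbative QCD [1]. The polarized case was treated at NLO for the real photon in Ref. [2] and for the virtual photon in Ref. [3].

Sasaki and Uematsu [4] compared the polarized distributions of the virtual photon in six factorization schemes. They found that the schemes are distinguished by the quark distributions at large $x$, while the gluon distribution is common to all six. With $a=\alpha_s(Q^2)/4\pi$ and $L_x=-\ln(1-x)$, their result for $x\to1$ is

$$\Delta G^\gamma\approx\frac{\alpha}{4\pi}N_f\langle e^2\rangle\,(1-x)\left[\frac{1}{2aL_x^2}+3\right]. \tag{1.2}$$

The NLO term is $6aL_x^2$ times the leading-order (LO) term. The behavior near $x=1$ therefore cannot be settled at any fixed order.

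Since then the first moment of $g_1^\gamma$ has been extended by one order [5], as have the unpolarized photon-parton splitting functions [6] and parton distributions [7]. The polarized hadronic splitting functions, known at two loops from Ref. [8], have been computed at three loops [9,10].

All-order results exist for the transitions $G\to q$ and $q\to G$, in which one soft quark is emitted. Vogt [11] expressed their leading logarithms (LL) through a new function $\mathcal B_0$. Almasy, Soar and Vogt [12] obtained the next two towers from the cancellation of poles in dimensional regularization, with closed forms inferred from high-order expansions (see also Ref. [13]). The LL result has been derived in effective field theory in Refs. [14,15].

A photon needs two such steps, $\gamma\to q\to G$, to become a gluon. The same is true of the pure-singlet transition $q\to G\to q'$. For the latter, the highest unpolarized four-loop logarithms were predicted in Ref. [16] from the conjecture that physical evolution kernels are single-logarithmic. They were used in Ref. [17], and the four-loop function is now known exactly [18]. We know of no all-order result for either transition.

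In this paper we solve the two-step problem at LL and next-to-leading logarithmic (NLL) accuracy. We start from the $\epsilon$-dependence of amplitudes used in Ref. [12], and from the idea of Ref. [16] of working with a physical kernel. To these we add a choice of probes that forces at least three partons into the final state, and an analytic solution of the minimal subtraction to all orders.

Sec. 2 collects the one- and two-loop input. Mass factorization is carried out in Sec. 3, and the all-order distributions and splitting functions are given in Sec. 4. In Sec. 5 we discuss the behavior near $x=1$, its scheme dependence and positivity. Sec. 6 compares with fixed-order results, and Sec. 7 concludes.

## 2 Evolution of the polarized parton distributions

We work with Mellin moments and put $L=S_1(n)=\sum_{j=1}^n 1/j$. Large-$n$ expansions are written in the variables $L$ and $1/n$. No power of $1/n$ is dropped unless we say so.

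We keep the diagrams in which both target-photon vertices lie on the same quark loop. The others start at four loops and are proportional to $\sum_i e_i$, which vanishes for $u,d,s$. It then suffices to couple the photon to one flavor and to restore the flavor factors at the end. We define

$$f_0=\frac{\alpha}{\alpha_s},\qquad f_1=\Delta q\ \ (\text{the charged flavor}),\qquad f_2=\Delta G^\gamma,\qquad f_3=\Delta q\ \ (\text{the other flavors}). \tag{2.1}$$

With $f_0$ included, the evolution equation is homogeneous. In $4-2\epsilon$ dimensions it reads

$$Df=\mathcal Pf,\qquad D=\frac{d}{d\ln Q^2},\qquad Da=-(\epsilon+\beta_0a+\cdots)\,a. \tag{2.2}$$

The only non-zero entry in the row $i=0$ is $\mathcal P_{00}=\beta_0a+\cdots$. The photon-gluon splitting function is $(\alpha/\alpha_s)\mathcal P_{20}$, and the pure-singlet one is $\mathcal P_{31}$.

We denote by $Y^{[k]}$ the coefficient of $a^k$ in a quantity $Y$. At one loop,

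$$\mathcal P^{[1]}_{ii}=-c_iL+b_i,\qquad \mathcal P^{[1]}_{j,j-1}=r_j, \tag{2.3}$$

where, with the flavor factors restored,

$$
\begin{aligned}
&c_0=0,\qquad c_1=c_3=4C_F,\qquad c_2=4C_A,\\
&b_0=\beta_0,\qquad b_1=b_3=3C_F+\frac{2C_F}{n(n+1)},\qquad b_2=\beta_0+\frac{8C_A}{n(n+1)},\\
&r_1=12N_f\langle e^2\rangle\frac{n-1}{n(n+1)},\qquad r_2=2C_F\frac{n+2}{n(n+1)},\qquad r_3=2N_f\frac{n-1}{n(n+1)}.
\end{aligned}\tag{2.4}
$$

We write $\kappa_j=c_j-c_{j-1}$ and $d_j=b_j-b_{j-1}$.

At two loops the diagonal entries are $O(L)$, and

$$\mathcal P^{[2]}_{j,j-1}=r_j\left[\tfrac12\kappa_jL^2+\lambda_jL+O(L^0)\right],\qquad \mathcal P^{[2]}_{20}=\sigma\, r_1r_2,\qquad \mathcal P^{[2]}_{31}=\sigma' r_2r_3. \tag{2.5}$$

From Eq. (7) of Ref. [2] and Eqs. (52)–(55) of Ref. [10], where $\gamma=-2\mathcal P$, we read off

$$
\begin{aligned}
&\lambda_1=-\frac{4C_F}{n},\qquad \lambda_2=6C_F-2\beta_0-\frac{4C_F}{n+1}-\frac{8C_A}{n(n+2)},\qquad \lambda_3=-\frac{4C_F}{n}+\frac{8C_A}{n^2-1},\\
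&\sigma=-\frac{n^2-n-1}{n(n+1)},\qquad \sigma'=-\frac{n^3+2n+1}{(n-1)n(n+1)}.
\end{aligned}\tag{2.6}
$$

Logarithms are counted with a formal parameter $\delta$:

$$L\sim\delta^{-1},\qquad \epsilon\sim\delta,\qquad a\sim\delta^2. \tag{2.7}$$

Thus $z=aL^2$ and $s=\epsilon L$ are of order one. LL is the leading order in $\delta$ and NLL is the next.

We use minimal subtraction with Larin's treatment of $\gamma_5$ [19]. The standard $\overline{\rm MS}$ scheme differs from it by a finite renormalization of the quark operator, given through two loops in Eqs. (30)–(32) of Ref. [10]. This leaves Eq. (2.6) unchanged and is of relative order $\delta^2$. Our results hold for any continuation of it to higher orders with the same property.

## 3 Mass factorization near $x=1$

### 3.1 Unfactorized structure functions

Let $T_{ij}$ be the spin-dependent structure function of an on-shell parton $j$, measured by a probe that couples at tree level to parton $i$.

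For $i=1,3$ the probe is a vector current, with both of its vertices on the same quark line. For $i=2$ it is the gauge-invariant current $\sigma^{\mu\nu}G^b_{\mu\nu}\chi^b$. Here $\chi$ is an auxiliary massless adjoint fermion that forms no closed loops, so it does not affect $\mathcal P$.

We normalize to $T=1+O(a)$ and set $\mu^2=Q^2$. Mass factorization states that

$$T=CZ,\qquad DZ=\mathcal PZ, \tag{3.1}$$

where $C$ is regular at $\epsilon=0$ and $Z-1$ contains only poles. The row $i=0$ is defined by $C_{0j}=\delta_{0j}$.

With these probes, every final state in $T_{ij}$ contains at least $|i-j|+1$ partons. Indeed, a quark loop carrying both photon vertices or both probe vertices is cut at least twice. The line of a target quark is cut at least once, and so is the line of $\chi$. For example, the final state of $T_{20}$ always contains $q$, $\bar q$ and $\chi$.

We use the following input, which is Eqs. (3.17)–(3.20) of Ref. [12].

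**(I)** At order $a^k$, a final state of $m+1$ massless partons contributes a sum of terms $(1-x)^{-1-l\epsilon}$ with $m\le l\le k$, each multiplied by a power series in $1-x$. For $m=0$ there is only a $\delta(1-x)$ term.

Phase space supplies the factor $(1-x)^{-m\epsilon}$. Each virtual loop is either hard, or collinear to the final state and supplies one more factor $(1-x)^{-\epsilon}$. Loops in other regions are scaleless, since the target is massless and on shell.

This is a property of the scalar integrals, so it depends neither on the probe nor on the polarization. It is the usual outcome of the expansion by regions, and we do not prove it independently.

The moment of $(1-x)^{p-1-l\epsilon}$ is $\Gamma(p-l\epsilon)\Gamma(n)/\Gamma(n+p-l\epsilon)$. This equals $e^{l\epsilon L}$ times a power series in $1/n$. Let

$$y=e^{\epsilon L},\qquad \ell=\frac{y-1}{\epsilon}. \tag{3.2}$$

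Then (I) says that $T^{[k]}_{ij}$ contains only the powers $y^l$ with $|i-j|\le l\le k$, that is,

$$T^{[k]}_{ij}=y^{|i-j|}\sum_{p=0}^{k-|i-j|}t_{ij}^{k,p}(n,\epsilon)\,\ell^{\,p}, \tag{3.3}$$

with coefficients free of $L$. By the triangle inequality for $|i-j|$, the form (3.3) is preserved under matrix products, under inversion and under $D$.

### 3.2 The evolution kernel in $4-2\epsilon$ dimensions

Consider

$$K=(DT)T^{-1}=(DC+C\mathcal P)C^{-1}. \tag{3.4}$$

The first expression shows that $K$ has the form (3.3). The second shows that it is finite at $\epsilon=0$.

Each coefficient in $K$ is then regular by itself. Otherwise the highest pole at some power of $1/n$ would have as its residue a non-zero polynomial in $L$, because $y\to1$ and $\ell\to L$. It follows that

$$a^kK^{[k]}_{ij}=O(\delta^{\,k+|i-j|}). \tag{3.5}$$

Hence only $k=1,2$ contribute at NLL.

We may replace $T$ by $(1+aU)T$, where $aU$ is of the form (3.3) with regular coefficients. This does not affect $Z$, and it shifts $K^{[1]}$ by $-\epsilon U$. We use this freedom to remove $\epsilon$ from the coefficients in $K^{[1]}$:

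$$K^{[1]}_{ii}=-c_i\ell+b_i,\qquad K^{[1]}_{ij}=y\,\mathcal P^{[1]}_{ij}\quad(i\ne j). \tag{3.6}$$

At order $a^k$, Eq. (3.4) takes the form

$$\mathcal P^{[k]}-k\epsilon\,C^{[k]}=K^{[k]}+(\text{lower-order terms}). \tag{3.7}$$

The value of the right-hand side at $\epsilon=0$ is $\mathcal P^{[k]}$, and the remainder gives $C^{[k]}$. So $K$ determines both.

The recursion respects the counting (2.7), with $C_{ij}=O(\delta^{|i-j|})$ and $\mathcal P_{ij}=O(\delta^{1+|i-j|})$. Each term it generates is a product of entries of $K$ along a path from $j$ to $i$. For $i\ge j$, a path with a backward step is longer by at least two units and is suppressed by $\delta^2$. At NLL we can therefore take all matrices to be lower triangular.

For $k=1$, Eq. (3.7) gives $C^{[1]}_{ii}=c_iL^2/2$ and $C^{[1]}_{j,j-1}=-r_jL$ at $\epsilon=0$. For $k=2$ it gives, again at $\epsilon=0$,

$$K^{[2]}=\mathcal P^{[2]}-\beta_0C^{[1]}+[C^{[1]},\mathcal P^{[1]}]. \tag{3.8}$$

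Inserting Eq. (2.5), we find that $L^2$ cancels in $K^{[2]}_{j,j-1}$, as Eq. (3.5) requires. The terms of highest degree are

$$K^{[2]}_{ii}=-\tfrac12\beta_0c_i\ell^2,\qquad K^{[2]}_{j,j-1}=r_j(\lambda_j+d_j+\beta_0)\,y\ell,\qquad K^{[2]}_{20}=\sigma r_1r_2\,y^2. \tag{3.9}$$

From here on, equalities hold up to relative order $\delta^2$. We have found $K=a(1+\tfrac12\beta_0a\ell)\hat K$ with

$$\hat K_{ii}=-c_i\ell+b_i,\qquad \hat K_{j,j-1}=r_jy\,(1+\tau_ja\ell),\qquad \hat K_{20}=\sigma r_1r_2\,ay^2, \tag{3.10}$$

where

$$\tau_j=\lambda_j+d_j+\tfrac12\beta_0. \tag{3.11}$$

### 3.3 Diagonalization

We restrict the indices to $0,1,2$ and denote diagonal parts by a subscript $\rm d$. We look for a lower triangular matrix $W(a,\epsilon)$ with unit diagonal such that

$$DW+WK=K_{\rm d}W. \tag{3.12}$$

At LL the solution does not depend on $a$. The term $DW$ is thus already NLL, and the common factor $1+\frac12\beta_0a\ell$ can be dropped.

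We introduce a third set of parameters,

$$\kappa_+=\kappa_1+\kappa_2,\qquad d_+=d_1+d_2,\qquad \tau_+=\tau_1+\tau_2-\kappa_2\sigma, \tag{3.13}$$

and define, for $j=1,2,+$,

$$V_j(a,\epsilon)=\frac{y}{\kappa_j\ell}\left[1+\tau_ja\ell+\frac{d_j}{\kappa_j\ell}+\frac{\tau_j\epsilon}{\kappa_j}\right]. \tag{3.14}$$

Substitution shows that $DV_j+a(\kappa_j\ell-d_j)V_j=ay(1+\tau_ja\ell)$. This solves the $10$ and $21$ entries of Eq. (3.12) with $W_{j,j-1}=-r_jV_j$. The $20$ entry becomes

$$DW_{20}+a(\kappa_+\ell-d_+)W_{20}=-a(W_{21}\hat K_{10}+\hat K_{20})=r_1r_2V_2(0,\epsilon)\,ay\,(1+\tau_+a\ell). \tag{3.15}$$

Therefore

$$W_{10}=-r_1V_1,\qquad W_{21}=-r_2V_2,\qquad W_{20}=r_1r_2\,V_2(0,\epsilon)\,V_+(a,\epsilon). \tag{3.16}$$

All three entries are regular at $\epsilon=0$.

At $a=0$ we use $y/\ell=B/L$ and $1/\ell=(B-s)/L$, where $B(s)=s/(1-e^{-s})$. Since $B(B-s)=B-sB'$, we get

$$V_j(0,\epsilon)=\frac{B_j(s)}{\kappa_jL},\qquad B_j=B+\frac{d_j(B-sB')+\tau_j\,sB}{\kappa_jL}. \tag{3.17}$$

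### 3.4 Transformation to the $\overline{\rm MS}$ scheme

By Eq. (3.12), $WT$ evolves diagonally. Hence $W(a,\epsilon)T=T_{\rm d}W(0,\epsilon)$, with $T_{\rm d}=C_{\rm d}Z_{\rm d}$. Together with Eq. (3.1) this gives

$$M\equiv Z_{\rm d}W(0,\epsilon)Z_{\rm d}^{-1}=R\,\tilde Z,\qquad R=C_{\rm d}^{-1}WC,\qquad \tilde Z=ZZ_{\rm d}^{-1}. \tag{3.18}$$

The matrix $R$ contains only non-negative powers of $s$, and $\tilde Z-1$ only negative ones. This is minimal subtraction viewed as a Birkhoff decomposition [20].

The matrix $M$ is known explicitly. From

$$\ln Z_{ii}=-\frac{a\,\mathcal P^{[1]}_{ii}}{\epsilon}\left(1-\frac{\beta_0a}{2\epsilon}\right)$$

we obtain $Z_{jj}/Z_{j-1,j-1}=\Omega\,e^{x_j/s}$, where

$$x_j=aL(\kappa_jL-d_j),\qquad \Omega=1-\frac{\beta_0aL}{2}\left(x_1\frac{\partial^2}{\partial x_1^2}+x_2\frac{\partial^2}{\partial x_2^2}\right). \tag{3.19}$$

The derivatives act only on the explicit arguments $x_1$ and $x_2$. With $X=x_1+x_2$,

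$$M_{j,j-1}=-\frac{r_j}{\kappa_jL}\,\Omega\,B_je^{x_j/s},\qquad M_{20}=\frac{r_1r_2}{\kappa_2\kappa_+L^2}\,\Omega\,B_+B_2\,e^{X/s}. \tag{3.20}$$

Let $[\cdots]_m$ denote the coefficient of $s^m$. The entries of Eq. (3.18) are $M_{j,j-1}=R_{j,j-1}+\tilde Z_{j,j-1}$ and $M_{20}=R_{20}+R_{21}\tilde Z_{10}+\tilde Z_{20}$. For the matrix $v=R^{-1}|_{\epsilon=0}$ they imply

$$v_{j,j-1}=-[M_{j,j-1}]_0,\qquad v_{20}=\sum_{m\ge0}[M_{21}]_m[M_{10}]_{-m}-[M_{20}]_0. \tag{3.21}$$

The operation $[\,\cdots e^{x/s}]_0$ replaces $s^k$ by $x^k/k!$. It maps $B$ to the entire function

$$F(x)=1+\frac x2+\frac{x^2}{24}-\frac{x^4}{17280}+\cdots=\mathcal B_0(-x), \tag{3.22}$$

where $\mathcal B_0$ is the function of Ref. [11]. It maps $B_j$ to

$$F_j(x)=F(x)+\frac{1}{\kappa_jL}\left\{d_j\,[F(x)-xF'(x)]+\tau_j\int_0^xF(t)\,dt\right\}. \tag{3.23}$$

The sum over $m$ in Eq. (3.21) is done in Appendix A. In terms of the incomplete convolution

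$$\langle g,h\rangle(x_1,x_2)=g(0)\,h(x_1+x_2)+\int_0^{x_1}g'(t)\,h(x_1+x_2-t)\,dt, \tag{3.24}$$

the result is

$$v_{j,j-1}=\frac{r_j}{\kappa_jL}\,\Omega\,F_j(x_j), \tag{3.25}$$

$$v_{20}=\frac{r_1r_2}{\kappa_1\kappa_2L^2}\;\Omega\left[\langle F_1,F_2\rangle(x_1,x_2)-\frac{\kappa_1}{\kappa_+}\langle F_+,F_2\rangle(x_1+x_2,0)\right]. \tag{3.26}$$

Finally, applying $D$ to $RZ=Z_{\rm d}W(0,\epsilon)$ and setting $\epsilon=0$, we get

$$\mathcal Pv=Dv+v\,\mathcal P_{\rm d}. \tag{3.27}$$

Thus $v$ diagonalizes the four-dimensional $\overline{\rm MS}$ evolution.

## 4 Parton distributions to all orders

### 4.1 The pointlike part

By Eq. (3.27), $f_i=v_{i0}f_0$ solves Eq. (2.2). It is $\alpha/\alpha_s$ times a power series in $a$. Such a solution is unique at large $n$, where the hadronic block of $\mathcal P^{[1]}$, shifted by any fixed multiple of $\beta_0$, is invertible. The pointlike (PL), or $P^2$-independent, parts of the distributions are therefore

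$$\Delta G^\gamma|_{\rm PL}=\frac{\alpha}{\alpha_s(Q^2)}\,v_{20},\qquad \Delta q^\gamma_S|_{\rm PL}=\frac{\alpha}{\alpha_s(Q^2)}\,v_{10}. \tag{4.1}$$

The contribution of $f_3$ to $\Delta q_S^\gamma$ is of relative order $\delta^2$. The non-singlet distribution is obtained from $\Delta q_S^\gamma$ by the replacement $\langle e^2\rangle\to\langle e^4\rangle-\langle e^2\rangle^2$.

### 4.2 Dependence on the target mass

The remaining part depends on the bare matrix elements $A_i$ of the twist-two operators between virtual photons. For these we need the analogue of (I), which is used only in this subsection.

**(II)** Near $x=1$, each loop of $A_i$ is either collinear, with virtuality $P^2$, or soft-collinear, with virtuality $(1-x)P^2$. A soft-collinear loop supplies a factor $(1-x)^{-\epsilon}$, and the remaining dependence on $1-x$ is through integer powers.

These are the regions used for parton distributions in Ref. [14].

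All emitted partons are soft-collinear. There is at least one of them in $A_1$, and there are at least two in $A_2$. Hence at $\mu^2=P^2$ the vector $A$ has the form of the column $j=0$ in Eq. (3.3).

Since $f=ZA$, the finite vector $Cf=TA$ has this form too, and the argument of Sec. 3.2 applies to it. With $a_P=\alpha_s(P^2)/4\pi$ we obtain

$$\left.\frac{Cf}{f_0}\right|_{Q^2=P^2}=\Big(1,\ \ a_Pr_1\xi+O(a_P^2L),\ \ O(a_P^2)\Big). \tag{4.2}$$

The constant $\xi$ is fixed by the one-loop photon matrix element quoted in Ref. [4], which can be written as

$$\Delta A^n_\psi=r_1(L+\xi),\qquad \xi=\frac{4n^2-(n+1)^3}{(n-1)n(n+1)}. \tag{4.3}$$

Integrating $D\ln C_{ii}=K_{ii}-\mathcal P_{ii}$ and then setting $\epsilon=0$ gives $\ln C_{ii}=c_iaL^2(\frac12+\frac16\beta_0aL)$.

We now apply $C_{\rm d}^{-1}W$ to Eq. (4.2), evolve diagonally from $P^2$ to $Q^2$, and multiply by $v$. This gives our main result:

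$$\Delta G^\gamma(n,Q^2,P^2)=\frac{\alpha}{\alpha_s(Q^2)}\Big[v_{20}+v_{21}E_1h_1+E_2h_2\Big], \tag{4.4}$$

$$\Delta q_S^\gamma(n,Q^2,P^2)=\frac{\alpha}{\alpha_s(Q^2)}\Big[v_{10}+E_1h_1\Big]. \tag{4.5}$$

Here $v$ is given by Eqs. (3.25) and (3.26), and

$$
\begin{aligned}
&h_1=-r_1\,[V_1(a_P,0)-a_P\xi],\qquad h_2=r_1r_2\,V_2(0,0)\,[V_+(a_P,0)-a_P\xi],\\
&E_i=\left[\frac{\alpha_s(Q^2)}{\alpha_s(P^2)}\right]^{1+(c_iL-b_i)/\beta_0}\exp\left[-c_ia_PL^2\left(\frac12+\frac{\beta_0a_PL}{6}\right)\right].
\end{aligned}\tag{4.6}
$$

The neglected part of the diagonal evolution kernel is $O(\delta^3)$. Each term in Eqs. (4.4) and (4.5) is therefore correct to NLL for $\ln(Q^2/P^2)=O(L)$. For larger $Q^2/P^2$ the factors $E_i$ fall exponentially. They also vanish for $n\to\infty$ at fixed $Q^2>P^2$, so the limit $x\to1$ is governed by the pointlike part.

As a check, we set $Q^2=P^2$ and expand in $a$. Eq. (4.5) returns $(\alpha/4\pi)\Delta A_\psi^n$, and the leading logarithms of order $\alpha/\alpha_s$ and $\alpha$ cancel in Eq. (4.4).

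### 4.3 Splitting functions

The one-step entries of Eq. (3.27) are $\mathcal P_{j,j-1}=(x_j/L+D)\,v_{j,j-1}$. With $u_j=\kappa_jaL^2$ they become

$$\mathcal P_{j,j-1}=ar_j\left\{F(u_j)+aL\left[\frac{\tau_j}{u_j}\int_0^{u_j}\!F(t)\,dt-(2d_j+\beta_0)F'(u_j)-\frac{\beta_0}{2}u_jF''(u_j)\right]\right\}. \tag{4.7}$$

At leading power in $1/n$ this is the NLL result of Ref. [12]. The $20$ entry gives the photon-gluon splitting function,

$$\mathcal P_{20}=\left(\frac XL-\beta_0a^2\frac{\partial}{\partial a}\right)v_{20}-\mathcal P_{21}\,v_{10}. \tag{4.8}$$

For the chain $1\to2\to3$, the analogues of $\kappa_+$ and $d_+$ vanish. By Eq. (3.7), each order of $\mathcal P$ is a polynomial in the parameters of $K$. We may therefore put $d_+=0$ in Eq. (4.8) and then let $\kappa_+\to0$. In this limit

$$\langle F_+,F_2\rangle(X,0)\to1+\frac{d_2}{\kappa_2L}+\tau_+aL,$$

and the operator $a\,\partial/\partial a$ turns the LL bracket of Eq. (3.26) into $u_1[F'(u_1)F(-u_1)-1]$.

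Raising all indices by one, we obtain the pure-singlet splitting function:

$$
\begin{aligned}
\mathcal P_{31}={}&\frac{a\,r_2r_3}{\kappa_2L}\left\{1+\frac{d_2}{\kappa_2L}+aL\Big[\tau_2+\tau_3+\beta_0\big(F'(u_2)F(-u_2)-1\big)\Big]\right\}\\
&+a^2\sigma'r_2r_3-\mathcal P_{32}\,v_{21}.
\end{aligned}\tag{4.9}
$$

At LL it reduces to

$$\mathcal P_{31}=\frac{a\,r_2r_3}{4(C_A-C_F)L}\Big[1-\mathcal B_0(u_2)\,\mathcal B_0(-u_2)\Big]. \tag{4.10}$$

## 5 Behavior of the gluon distribution near $x=1$

### 5.1 Leading logarithms

At LL we have $x_1=4C_Fz$ and $X=4C_Az$. The pointlike gluon distribution is then its LO value times a function of $z$ alone:

$$\Delta G^\gamma|_{\rm PL}=\frac{\alpha}{\alpha_s}\,\frac{r_1r_2}{16C_FC_AL^2}\;\varphi(z), \tag{5.1}$$

$$\varphi=F(X)+\left(\int_0^{x_1}-\frac{C_F}{C_A-C_F}\int_{x_1}^{X}\right)F'(t)\,F(X-t)\,dt. \tag{5.2}$$

For $C_F=4/3$ and $C_A=3$, the expansion in Appendix A gives

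$$\varphi=1+6z+\frac{34}{3}z^2+\frac{208}{27}z^3+\frac{1646}{1215}z^4+\cdots. \tag{5.3}$$

To NLL and at leading power, a moment $g(L)/n^2$ corresponds to the function $(1-x)[g(L_x)+g'(L_x)]$. The leading logarithms in $x$ space are thus

$$\Delta G^\gamma\approx\frac{\alpha}{4\pi}N_f\langle e^2\rangle(1-x)\left[\frac1{2aL_x^2}+3+\frac{17}{3}aL_x^2+\frac{104}{27}a^2L_x^4+\frac{823}{1215}a^3L_x^6+\cdots\right]. \tag{5.4}$$

The first two terms are Eq. (1.2). Only one-loop quantities enter Eq. (5.2), so the NLO coefficient $3$ is an output of the resummation.

The large NLO correction does not exponentiate. We show in Appendix B that

$$\varphi=8C_FC_A\,z^2+O(z^{3/2}\ln z)\qquad(z\to\infty). \tag{5.5}$$

### 5.2 Factorization-scheme dependence

The CI, AB, OS, AR and ${\rm DIS}_\gamma$ schemes of Ref. [4] are reached from $\overline{\rm MS}$ by matrices whose gluon row is that of the unit matrix. Eq. (4.4) therefore holds in all of them, for any higher-order extension that keeps this row.

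The double logarithms are nevertheless a property of these schemes. In the scheme defined by $f\to Cf$, the pointlike gluon distribution is $(\alpha/\alpha_s)(W^{-1})_{20}$ at $\epsilon=0$. By Eq. (3.16), this amounts to $\varphi=1$.

### 5.3 Positivity

Our derivation applies unchanged to the unpolarized gluon distribution $G^\gamma$ in a transverse photon. At leading power in $1/n$, the unpolarized one-loop quantities and $\lambda_1$, $\lambda_3$ equal the polarized ones. The other two-loop parameters differ [21]:

$$\lambda_2^{\rm unp}=\lambda_2-\kappa_2,\qquad \sigma^{\rm unp}=-2,\qquad\text{while}\quad\sigma=-1. \tag{5.6}$$

The first of these differences was discussed for the hadronic kernels in Ref. [9].

According to Eqs. (3.11) and (3.13), $\tau_2$ is lowered by $\kappa_2$ in the unpolarized case, while $\tau_+$ is unchanged. Only $F_2$ is affected, and Eq. (3.26) gives

$$(\Delta G^\gamma-G^\gamma)|_{\rm PL}=\frac{\alpha}{\alpha_s}\,\frac{r_1r_2}{\kappa_1\kappa_2L^3}\;\psi(z), \tag{5.7}$$

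$$\psi=F(x_1)\int_0^{x_2}F(t)\,dt+\left(\int_0^{x_1}-\frac{C_F}{C_A}\int_0^X\right)F(t)\,F(X-t)\,dt. \tag{5.8}$$

At lowest order this says $\Delta G^\gamma/G^\gamma=1+4C_AaL$.

In Appendix B we prove that $\psi(z)>0$ for all $z>0$ in QCD. The bound $|\Delta G^\gamma(x)|\le G^\gamma(x)$ would require the moments of $\Delta G^\gamma-G^\gamma$ to be non-positive. Where the pointlike part dominates, the leading tower of this difference thus violates the bound for every value of $aL^2$. This does not conflict with unitarity, since these distributions are not observables.

## 6 Comparison with fixed-order results

Expanding Eq. (4.8) with the help of Appendix A, we find for the two highest logarithms at each order

$$
\begin{aligned}
\frac{\mathcal P_{20}}{r_1r_2}={}&a^2\sigma+a^3\left[\frac{\kappa_1-\kappa_2}{12}L^3+\frac{\lambda_1-\lambda_2+2\sigma\kappa_+}{4}L^2\right]+a^4\left[\frac{\kappa_1^2-\kappa_2^2}{72}L^5+\frac{\rho}{144}L^4\right]+\cdots,\\
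\rho={}&2\lambda_1(6\kappa_1+\kappa_2)-2\lambda_2(\kappa_1+6\kappa_2)+d_1(2\kappa_1-\kappa_2)+d_2(\kappa_1-2\kappa_2)\\
&-\beta_0(\kappa_1-\kappa_2)+10\,\sigma\kappa_+^2 .
\end{aligned}\tag{6.1}
$$

Similarly, Eq. (4.9) gives

$$
\begin{aligned}
\frac{\mathcal P_{31}}{r_2r_3}={}&a^2\sigma'+a^3\left[\frac{\kappa_2}{6}L^3+\frac{\lambda_2-\lambda_3}{4}L^2\right]+a^4\,\kappa_2\,\frac{5(\lambda_2+\lambda_3)-\beta_0}{72}L^4\\
&-a^5\kappa_2^2\left[\frac{7\kappa_2}{4320}L^7+\frac{15(\lambda_2-\lambda_3)-19d_2}{4320}L^6\right]+\cdots.
\end{aligned}\tag{6.2}
$$

No information beyond two loops has been used. The following comparisons therefore test both input (I) and the algebra.

**(i) The polarized pure-singlet kernel at three loops.** With Eq. (2.6), the coefficient of $a^3$ in Eq. (6.2) is

$$\frac23(C_A-C_F)S_1^3+\left[C_F\frac{3n^2+3n+2}{2n(n+1)}-C_A\frac{11n^4+22n^3+13n^2+2n-12}{6(n-1)n(n+1)(n+2)}+\frac{N_f}{3}\right]S_1^2. \tag{6.3}$$

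These are the $S_1^3$ and $S_1^2$ terms of the exact result [9,10], with their full dependence on $n$.

**(ii) The unpolarized photon-gluon kernel at three loops.** Using Eq. (5.6) in Eq. (6.1), we obtain, in units of $3N_f\langle e^2\rangle a^2\alpha/4\pi$,

$$(1-x)\left[\frac{32}{27}\ln^3(1-x)-\left(\frac{688}{9}+\frac{32}{9}N_f\right)\ln^2(1-x)\right]. \tag{6.4}$$

Ref. [6] gives this kernel as an approximate parametrization. Its two rational large-$x$ coefficients, $32/27$ and $-32N_f/9$, agree with Eq. (6.4). In place of $-688/9\approx-76.4$ it has the decimal parameter $-79.13$, which does not allow an exact comparison.

**(iii) The unpolarized pure-singlet kernel at four loops.** Eqs. (5.6) and (6.2) give no $\ln^5(1-x)$ term, and the next term is

$$\left(-\frac{13720}{243}N_f+\frac{880}{243}N_f^2\right)(1-x)\ln^4(1-x). \tag{6.5}$$

This agrees with Refs. [16,17].

For the polarized photon-gluon kernel, Eq. (6.1) gives at leading power the prediction

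$$\mathcal P_{20}=\frac{32N_f\langle e^2\rangle}{n^2}\left\{-a^2+a^3\left[-\frac{L^3}{9}+\frac{\beta_0-16}{2}L^2\right]+a^4\left[-\frac{2L^5}{9}+\frac{32\beta_0-397}{27}L^4\right]+\cdots\right\}. \tag{6.6}$$

The polarized four-loop term of Eq. (6.2) is also a prediction. So are its five-loop and higher terms, both polarized and unpolarized.

## 7 Conclusion

We have extended the NLO result for the large-$x$ gluon distribution in the polarized virtual photon to all orders in $\alpha_s$. Eq. (4.4) contains the two highest logarithms at every power of $1/n$, together with the dependence on $P^2$. The same calculation resums the photon-gluon and pure-singlet splitting functions.

The gluon distribution shared by the six schemes of Ref. [4] carries double logarithms whose leading tower grows only as $(aL^2)^2$. It exceeds the unpolarized $\overline{\rm MS}$ distribution near $x=1$, also after resummation.

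The derivation rests on the region structure (I), and for the $P^2$-dependent terms also on (II). It omits the diagrams proportional to $\sum_ie_i$, and as an expansion in $1/L$ it makes no claim about moderate $x$. The next tower would require the polarized three-loop photon-parton splitting functions as input.

## Appendix A: The convolution formula

Let $\tilde g=\sum_k g_ks^k$ and $g(x)=\sum_k g_kx^k/k!$, and define $\tilde h$ and $h$ in the same way. For $m\ge1$,

$$[\tilde h\,e^{x_2/s}]_m=h^{(m)}(x_2),\qquad [\tilde g\,e^{x_1/s}]_{-m}=\int_0^{x_1}\frac{(x_1-t)^{m-1}}{(m-1)!}\,g(t)\,dt. \tag{A.1}$$

Taylor's theorem then gives

$$\sum_{m\ge0}[\tilde h\,e^{x_2/s}]_m[\tilde g\,e^{x_1/s}]_{-m}=g(x_1)h(x_2)+\int_0^{x_1}g(t)\,h'(X-t)\,dt=\langle g,h\rangle(x_1,x_2), \tag{A.2}$$

where the last step is an integration by parts. The special case $x_2=0$ reads $[\tilde g\tilde h\,e^{X/s}]_0=\langle g,h\rangle(X,0)$. These two identities turn Eq. (3.21) into Eq. (3.26).

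All series in Secs. 5 and 6 follow from

$$\left\langle\frac{x^i}{i!},\frac{x^j}{j!}\right\rangle=\sum_{k=i}^{i+j}\frac{x_1^k\,x_2^{\,i+j-k}}{k!\,(i+j-k)!}. \tag{A.3}$$

For example,

$$
\begin{aligned}
\langle F,F\rangle={}&1+\frac{2x_1+x_2}{2}+\frac{5x_1^2+8x_1x_2+x_2^2}{24}+\frac{2x_1^3+6x_1^2x_2+3x_1x_2^2}{144}\\
&+\frac{3x_1^4+16x_1^3x_2+24x_1^2x_2^2-4x_1x_2^3-x_2^4}{17280}+\cdots.
\end{aligned}\tag{A.4}
$$

Since $x_2\,\varphi=X\langle F,F\rangle(x_1,x_2)-x_1\langle F,F\rangle(X,0)$, we obtain

$$\varphi=1+X\left[\frac12+\frac{3x_1+x_2}{24}+\frac{x_1(2x_1+x_2)}{144}+\frac{7x_1^3+15x_1^2x_2-7x_1x_2^2-x_2^3}{17280}+\cdots\right]. \tag{A.5}$$

## Appendix B: Derivation of Eq. (5.5) and of $\psi>0$

The partial-fraction expansion $B=1+s/2+\sum_{m\ge1}2s^2/(s^2+4\pi^2m^2)$ gives

$$F(x)=1+\frac x2+4\sum_{m\ge1}\sin^2\frac{x}{4\pi m}. \tag{B.1}$$

If the sum is replaced by an integral over $m>0$, the last term becomes $x/2$. The error is $O(\sqrt x)$: the range $m\le\sqrt x$ contributes at most this much, and so does the total variation of the summand for $m>\sqrt x$. Hence $F(x)=x+O(\sqrt x)$. Differentiating Eq. (B.1) term by term gives $F'(x)=O(\ln x)$.

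In Eq. (5.2) we can therefore replace $F(X-t)$ by $X-t$, with an error $O(X^{3/2}\ln X)$. After an integration by parts we can also replace $F'(t)$ by $1$. The remaining integrals give $x_1X/2$, which is Eq. (5.5).

Next, $\sum_{m\ge1}\min(1,w^2/m^2)\le2w$ for $w\ge0$. Eq. (B.1) thus implies

$$1+\frac x2\le F(x)\le\left(1+\frac4\pi\right)\left(1+\frac x2\right)\qquad(x\ge0). \tag{B.2}$$

In QCD we have $x_1=4X/9$ and $x_2=5X/9$. Using the symmetry $t\leftrightarrow X-t$, we write Eq. (5.8) as

$$\psi=F(x_1)\int_0^{x_2}F(t)\,dt+\left(\frac1{18}\int_0^X-\int_{4X/9}^{X/2}\right)F(t)\,F(X-t)\,dt. \tag{B.3}$$

We apply the lower bound in Eq. (B.2) to the two positive terms and the upper bound to the negative one. Since $(1+4/\pi)^2/18<3/10$,

$$\psi\ge\frac{11}{18}X+\frac{37}{162}X^2+\frac{227}{11664}X^3-\frac{3X}{10}\left(1+\frac X4\right)^2. \tag{B.4}$$

The coefficients of $X$, $X^2$ and $X^3$ on the right-hand side are all positive, so $\psi>0$ for $X>0$.

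## References

[1] T. Uematsu and T. F. Walsh, Nucl. Phys. B199 (1982) 93.

[2] M. Stratmann and W. Vogelsang, hep-ph/9606346.

[3] K. Sasaki and T. Uematsu, Phys. Rev. D59 (1999) 114011.

[4] K. Sasaki and T. Uematsu, hep-ph/0007055.

[5] K. Sasaki, T. Ueda and T. Uematsu, hep-ph/0604130.

[6] A. Vogt, S. Moch and J. Vermaseren, hep-ph/0511112.

[7] T. Ueda, K. Sasaki and T. Uematsu, arXiv:0902.3086.

[8] R. Mertig and W. L. van Neerven, Z. Phys. C70 (1996) 637; W. Vogelsang, hep-ph/9603366.

[9] S. Moch, J. A. M. Vermaseren and A. Vogt, arXiv:1409.5131.

[10] A. Behring et al., arXiv:1908.03779.

[11] A. Vogt, arXiv:1005.1606.

[12] A. A. Almasy, G. Soar and A. Vogt, arXiv:1012.3352.

[13] A. A. Almasy, N. A. Lo Presti and A. Vogt, arXiv:1511.08612.

[14] M. Beneke et al., arXiv:2008.04943.

[15] M. Beneke, M. Schnubel and R. Szafron, arXiv:2608.25502.

[16] G. Soar, S. Moch, J. A. M. Vermaseren and A. Vogt, arXiv:0912.0369.

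[17] G. Falcioni, F. Herzog, S. Moch and A. Vogt, arXiv:2302.07593.

[18] T. Gehrmann, A. von Manteuffel, V. Sotnikov and T.-Z. Yang, arXiv:2609.37563; see also *The four-loop singlet splitting functions in QCD*, arXiv:2612.35710.

[19] S. A. Larin, Phys. Lett. B303 (1993) 113.

[20] A. Connes and D. Kreimer, Commun. Math. Phys. 210 (2000) 249.

[21] W. Furmanski and R. Petronzio, Phys. Lett. B97 (1980) 437; M. Glück, E. Reya and A. Vogt, Phys. Rev. D45 (1992) 3986.
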